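\documentclass{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\newcommand{\om}{\omega}
\newcommand{\wt}{\widetilde}
\newcommand{\ol}{\overline}
\newcommand{\capa}{\operatorname{Cap}}

\keywords{Bratteli diagrams, Vershik maps, random orderings, capacity}
\subjclass[2020]{Primary 37B10, Secondary 37A20, 60K35}

\begin{document}
\title{Random orderings on Bratteli diagrams of arbitrary rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $B$ be an aperiodic Bratteli diagram, of finite or infinite rank, and give its set of orderings the uniform product measure. We prove that a random ordering is almost surely \emph{perfect}, that is, defines a continuous Vershik map, if almost surely each end of $B$ contains only one maximal path. In every other case it is almost surely imperfect. We then determine the number of maximal paths of a random ordering on an arbitrary diagram. The tool is an \emph{energy} for measures on the path space, computed from the incidence matrices, for which we extend Lyons' capacity theorem for percolation on trees. In particular, a random ordering on a simple diagram is perfect if and only if, for every probability measure of finite energy, two independent paths almost surely meet infinitely often. If the incidence matrices have positive and bounded entries, this holds exactly when $\sum_n 1/|V_n|=\infty$. Whenever the number of maximal paths is finite, it equals the number of extreme absolute probability sequences of the normalized incidence matrices.
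\end{abstract}

\maketitle

\section{Introduction}\label{Introduction}

An ordering on a Bratteli diagram $B$ is a rule for passing from an infinite path to its successor. Maps of this kind were introduced by Vershik \cite{V}. They model all minimal homeomorphisms of a Cantor set \cite{HPS}, and more generally all aperiodic ones \cite{M}. The rule says nothing about \emph{maximal} paths, and the ordering is called \emph{perfect} if the successor map extends to a homeomorphism of the path space $X_B$. An ordering with one maximal and one minimal path is called \emph{proper}. Proper orderings are perfect, but many perfect orderings are not proper.

Now let each vertex order its incoming edges uniformly at random, independently of the other vertices. This defines a measure $\mu$ on the set $\mathcal O_B$ of all orderings. We consider two questions. For which diagrams does the set $\mathcal P_B$ of perfect orderings have positive measure? How many maximal paths does a random ordering have, and how is this number read from the incidence matrices?

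These questions go back to Bezuglyi, Kwiatkowski and Yassawi \cite[Section 5]{BKY}.\footnote{Statements from \cite{BKY} and \cite{JQY} are numbered as in the arXiv versions.} They showed that on a finite rank diagram almost every ordering has the same number $j$ of maximal paths, and that $\mu(\mathcal P_B)=0$ when $j$ exceeds the number of minimal components (for non-simple diagrams, under a further condition on the rows of the incidence matrices). Janssen, Quas and Yassawi \cite[Theorem 3.3]{JQY} proved that $j>1$ implies $\mu(\mathcal P_B)=0$ for infinite rank diagrams whose incidence matrices are all positive. They also found $j$ for two families. Write $V_n$ for the $n$-th vertex set. If all matrix entries equal $1$, then $j=1$ when $\sum 1/|V_n|=\infty$, by a theorem of Donnelly \cite{D} on the Wright--Fisher model, and otherwise there are uncountably many maximal paths \cite[Theorem 4.2]{JQY}. If the entries are positive and bounded, they obtain $j=\infty$ under three more assumptions: $|V_n|\geq n^{2+\delta}$, an upper bound on the growth of $|V_n|$, and an equidistribution condition on the rows \cite[Section 4.2]{JQY}. These are the strongest earlier results that we know of.

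In Section \ref{perfect} we treat all aperiodic diagrams. The relevant subsets of $X_B$ turn out to be the \emph{ends} of $B$ (Definition \ref{ends}), and not its minimal components. Theorem \ref{dichotomy} says that, up to a null set, an ordering is perfect if and only if each end contains exactly one maximal and one minimal path. Thus $\mu(\mathcal P_B)$ is $0$ or $1$, and on a diagram with one end, for instance a simple diagram, almost every perfect ordering is proper. That continuity forces consecutive edges to match, and that a random ordering is unlikely to achieve this, is already the idea in \cite{BKY} and \cite{JQY}. The new step is to follow the vertices at which no mismatch is possible, and to show that they split the diagram.

In Section \ref{capacity} we attach an \emph{energy} to each measure on $X_B$. We prove that the probability that a closed set contains a maximal path lies between its capacity and twice its capacity (Theorem \ref{cap}). For independent percolation on a tree this is a theorem of Lyons \cite{L}, and we use the first-hit method of Benjamini, Pemantle and Peres \cite{BPP}. In a diagram, paths that have separated can meet again and compete for a vertex, so the Markov property used in \cite{BPP} fails. We replace it by the inequality \eqref{key}.

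Section \ref{counting} answers the second question for every Bratteli diagram. There are almost surely at least $k$ maximal paths if and only if, for some measure of finite energy, $k$ independent paths are eventually disjoint with positive probability. A similar criterion decides whether there are uncountably many (Theorem \ref{count}). Together with Section \ref{perfect}, this gives our main result, Theorem \ref{main}, which for simple diagrams reads as follows.

\smallskip
\emph{Let $B$ be simple, with $X_B$ infinite. If, for every probability measure of finite energy, two independent paths almost surely meet infinitely often, then $\mu(\mathcal P_B)=1$. Otherwise $\mu(\mathcal P_B)=0$.}
\smallskip

We also show that a finite $j$ equals the number of extreme absolute probability sequences of the normalized incidence matrices (Theorem \ref{gibbs}), which gives a formula for $j$ in finite rank. For positive bounded entries we prove that the convergence of $\sum 1/|V_n|$ alone decides between one and uncountably many maximal paths (Corollary \ref{bounded}). This removes all three additional assumptions of \cite{JQY}.

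Section \ref{examples} contains examples. They correct one assertion of \cite{BKY}, answer its question whether $j$ is invariant under telescoping in finite rank, and show that the energy cannot be replaced by a condition on the merging of two given maximal paths.

One question remains open. Theorem \ref{dichotomy} holds for any number of ends, but Theorem \ref{main} needs that there be at most countably many (Example \ref{many}). Is there an energy criterion, presumably for measures on pairs of paths, when there are uncountably many?

\section{Bratteli diagrams and Vershik maps}\label{Preliminaries}

\subsection{Diagrams and orderings}

A \emph{Bratteli diagram} $B$ has finite vertex sets $V_0=\{v_0\},V_1,V_2,\ldots$ and finite edge sets $E_1,E_2,\ldots$, with surjective source and range maps $s:E_n\to V_{n-1}$ and $r:E_n\to V_n$. Put $d(v)=|r^{-1}(v)|$. The \emph{incidence matrix} $F_n=(f^{(n)}_{v,w})$ counts the edges from $w\in V_n$ to $v\in V_{n+1}$, and $M_n=(f^{(n)}_{v,w}/d(v))$ is the corresponding stochastic matrix. The diagram has \emph{finite rank} if $|V_n|$ is bounded. It is \emph{simple} if every vertex is joined by a path to all vertices of some later level.

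Let $X_n$ be the set of paths from $v_0$ to $V_n$, and $X_B$ the compact space of infinite paths from $v_0$. For a path $x=(x_1,x_2,\ldots)$ we write $x|n=(x_1,\ldots,x_n)$ and $v_n(x)=r(x_n)$. The cylinder set of $a\in X_n$ is $[a]$, and $|a|=n$. Two paths \emph{meet at level $n$} if $v_n(x)=v_n(y)$. They are \emph{eventually disjoint} if they meet at only finitely many levels, and \emph{tail equivalent} if $x_n=y_n$ for all large $n$. We call $B$ \emph{aperiodic} if all tail equivalence classes are infinite, or equivalently, if every $x\in X_B$ has $d(v_n(x))\geq2$ for infinitely many $n$. A simple diagram with infinite path space is aperiodic.

An \emph{ordering} $\om=(\om_v)$ consists of a linear order $\om_v$ on $r^{-1}(v)$ for each $v\neq v_0$. Let $\wt e_v$ and $\ol e_v$ be the maximal and minimal edges in $r^{-1}(v)$. A path is \emph{maximal} (\emph{minimal}) if all its edges are. There is exactly one maximal path $\wt\gamma(v)$ and one minimal path $\ol\gamma(v)$ from $v_0$ to $v$. In particular,
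\begin{equation}\label{tree}
\text{maximal paths that meet at level $n$ have the same first $n$ edges.}
\end{equation}
The infinite maximal and minimal paths form closed sets $X_{\max}(\om)$ and $X_{\min}(\om)$. If $x_k$ is the first non-maximal edge of $x$, and $e$ follows $x_k$ in $r^{-1}(r(x_k))$, the \emph{successor} of $x$ is $(\ol\gamma(s(e)),e,x_{k+1},x_{k+2},\ldots)$. This is a homeomorphism from $X_B\setminus X_{\max}(\om)$ onto $X_B\setminus X_{\min}(\om)$.

\begin{definition}
The ordering $\om$ is \emph{perfect} if the successor map extends to a homeomorphism of $X_B$. Such an extension is called a \emph{Vershik map}.
\end{definition}

Let $\mu$ be the completed product of the uniform measures on the sets of orders $\om_v$, and $\E$ its expectation. Let $\mathcal F_n$ be the $\sigma$-field generated by the $\om_v$ with $v\in V_1\cup\dots\cup V_n$. Reversing all orders preserves $\mu$ and exchanges maximal and minimal paths. If $\om$ is changed at finitely many vertices, tail equivalence gives a bijection between the old and the new maximal paths. So, by the zero-one law, $|X_{\max}(\om)|$ is almost surely equal to a constant $j(B)\in\N\cup\{\infty\}$, and so is $|X_{\min}(\om)|$; compare \cite[Theorem 5.1]{BKY} and \cite[Theorem 3.1]{JQY}.

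\subsection{Ends}

Let $B_{\geq n}$ be the undirected graph obtained from $B$ by deleting the levels $V_0,\ldots,V_{n-1}$.

\begin{definition}\label{ends}
Two paths $x,y\in X_B$ \emph{lie in the same end} if, for every $n$, the vertices $v_n(x)$ and $v_n(y)$ belong to the same connected component of $B_{\geq n}$. The classes of this equivalence relation are the \emph{ends} of $B$.
\end{definition}

The relation is closed in $X_B\times X_B$ and contains tail equivalence. Thus each end is closed and tail invariant, and a simple diagram has one end. Every non-empty closed tail invariant set contains a maximal path: take a point $x$ in it, replace $x|n$ by $\wt\gamma(v_n(x))$, and pass to a limit. Likewise it contains a minimal path.

Let $\mathcal Q_B$ be the set of orderings for which each end contains exactly one maximal and exactly one minimal path.

\begin{lemma}\label{easy}
The set $\mathcal Q_B$ is Borel and is contained in $\mathcal P_B$. If almost surely each end contains exactly one maximal path, then $\mu(\mathcal Q_B)=1$. Otherwise $\mu(\mathcal Q_B)=0$.
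\end{lemma}

\begin{proof}
By compactness, some end contains two maximal paths if and only if there is a $k$ with the following property: for every $n\geq k$ there are $u,u'\in V_n$, connected in $B_{\geq n}$, with $\wt\gamma(u)|k\neq\wt\gamma(u')|k$. This event is Borel. It is unaffected by changing finitely many $\om_v$, so it has measure $0$ or $1$. By symmetry the analogous event for minimal paths has the same measure.

Let $\om\in\mathcal Q_B$. Extend the successor map to a bijection $\varphi$ by sending each maximal path to the minimal path in its end. Then $\varphi$ preserves ends. Suppose that $x^i\to x\in X_{\max}(\om)$. If the first $n$ edges of $x^i$ are maximal, the first $n$ edges of $\varphi(x^i)$ are minimal. Hence every limit point of $(\varphi(x^i))$ is a minimal path in the end of $x$, and so equals $\varphi(x)$. Thus $\varphi$ is a continuous bijection of a compact space.
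\end{proof}

\section{Almost every perfect ordering is proper on each end}\label{perfect}

We begin with a variant of the counting argument in \cite[Lemma 3.4]{JQY}.

\begin{lemma}\label{counting_lemma}
Let $S$ be a set with $d$ elements, and let $\alpha,\beta:S\to\{0,1\}$ satisfy $\alpha(e)\neq\beta(e')$ for some distinct $e,e'\in S$. Then at most $\frac23 d!$ of the enumerations $e_1,\ldots,e_d$ of $S$ satisfy $\alpha(e_i)=\beta(e_{i+1})$ for all $i<d$.
\end{lemma}

\begin{proof}
If $d=2$, the enumeration $e,e'$ fails. If $\beta$ is constant, $e$ has to come last. Suppose that $d\geq3$, and that the sets $\beta^{-1}(0)$ and $\beta^{-1}(1)$ have sizes $d_0,d_1\geq1$. An admissible enumeration is determined by $\beta(e_1)$ and the orders it induces on these two sets, since $\alpha(e_i)$ says from which set $e_{i+1}$ is taken. So there are at most $2\,d_0!\,d_1!\leq 2(d-1)!\leq\frac23d!$ of them.
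\end{proof}

\begin{theorem}\label{dichotomy}
Let $B$ be an aperiodic Bratteli diagram. Then $\mu(\mathcal P_B\setminus\mathcal Q_B)=0$. Consequently $\mu(\mathcal P_B)=1$ if almost surely each end of $B$ contains exactly one maximal path, and $\mu(\mathcal P_B)=0$ otherwise.
\end{theorem}

\begin{proof}
Fix clopen sets $C,C'\subset X_B$, and $N\geq1$ such that both are unions of cylinders of length $N$. For $v\in V_n$ with $n\geq N$, define $\mathcal F_n$-measurable labels
\[
\alpha(v)=\begin{cases}1&\text{if }[\wt\gamma(v)]\subset C,\\0&\text{otherwise,}\end{cases}
\qquad
\beta(v)=\begin{cases}1&\text{if }[\ol\gamma(v)]\subset C',\\0&\text{otherwise.}\end{cases}
\]
For an edge $e$ put $\alpha(e)=\alpha(s(e))$ and $\beta(e)=\beta(s(e))$. At levels $n>N$ we have $\alpha(v)=\alpha(\wt e_v)$ and $\beta(v)=\beta(\ol e_v)$.

Call a vertex $v$ of level greater than $N$ \emph{matched} if $\alpha(e)=\beta(e')$ whenever $e'$ immediately follows $e$ in $r^{-1}(v)$. Call it \emph{safe} if $\alpha(e)=\beta(e')$ for all distinct $e,e'\in r^{-1}(v)$. Let $\Omega_n\in\mathcal F_n$ be the event that all vertices of levels $N+1,\ldots,n$ are matched, and let $\Omega=\bigcap_n\Omega_n$. If $e'$ immediately follows $e$, the successor map sends $[\wt\gamma(s(e))\,e]$ onto $[\ol\gamma(s(e'))\,e']$. Therefore every ordering that has a Vershik map $\varphi$ with $\varphi(C)=C'$ belongs to $\Omega$.

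\smallskip
\emph{Claim 1.} For almost every $\om\in\Omega$, all but finitely many vertices are safe.
\smallskip

For $n\geq N$, let $R_n$ be the event that some vertex of $V_{n+1}$ is not safe. Whether a given $v\in V_{n+1}$ is safe is determined by $\mathcal F_n$, while $\om_v$ is independent of $\mathcal F_n$. Lemma \ref{counting_lemma} gives $\mu(\Omega_n\setminus\Omega_{n+1})\geq\frac13\mu(\Omega_n\cap R_n)$. Hence $\sum_n\mu(\Omega\cap R_n)\leq3$, and the Borel--Cantelli lemma applies.

\smallskip
\emph{Claim 2.} If all vertices beyond some level $n_1\geq N$ are safe, then there is an $n_2$ such that, on $B_{\geq n_2}$, the functions $\alpha$ and $\beta$ are equal and are constant on connected components.
\smallskip

Let $u$ have level greater than $n_1$. If $d(u)\geq2$, then $\wt e_u\neq\ol e_u$, and safety gives $\alpha(u)=\alpha(\wt e_u)=\beta(\ol e_u)=\beta(u)$. If $d(u)=1$, then $u$ inherits both labels from the source of its incoming edge. By aperiodicity and compactness, there is an $n_2>n_1$ such that every path from $V_{n_1}$ to $V_{n_2}$ has an edge whose range $u$ satisfies $d(u)\geq2$. It follows that $\alpha=\beta$ on all levels $n\geq n_2$. Now let $v$ have level greater than $n_2$. For distinct $e,e'\in r^{-1}(v)$ we have $\alpha(e)=\beta(e')=\alpha(e')$. So $\alpha(s(e))=\alpha(v)$ for every $e\in r^{-1}(v)$, which proves the claim.

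\smallskip
If $x$ is maximal, then $1_C(x)=\alpha(v_{n_2}(x))$. If $x$ is minimal, then $1_{C'}(x)=\beta(v_{n_2}(x))$. Hence, for almost every $\om\in\Omega$, the set $C$ does not separate two maximal paths in the same end, and $C'$ does not separate two minimal paths in the same end.

There are only countably many pairs $(C,C')$. Discard the null sets of all of them, and let $\om$ be a remaining perfect ordering, with Vershik map $\varphi$. We may apply the conclusion to $(C,\varphi(C))$ for every clopen $C$. Clopen sets separate points, so $\om\in\mathcal Q_B$. Lemma \ref{easy} completes the proof.
\end{proof}

\begin{corollary}\label{finite_ends}
Let $B$ be aperiodic with $c<\infty$ ends. Then $\mu(\mathcal P_B)=1$ if $j(B)=c$, and $\mu(\mathcal P_B)=0$ otherwise. In particular, if $B$ is simple, then $\mu(\mathcal P_B)=1$ if and only if $j(B)=1$.
\end{corollary}

If $B$ has $q$ minimal components, that is, minimal non-empty closed tail invariant sets, then $c\leq q\leq j(B)$. So the corollary contains the imperfection theorems of \cite{BKY} and \cite{JQY}, and it also settles the case $j(B)=q$.

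\section{Energy and capacity}\label{capacity}

In this section $B$ is an arbitrary Bratteli diagram. Only the family $\theta=(\wt e_v)_{v\neq v_0}$ of maximal edges matters here. Its members are independent, and $\wt e_v$ is uniform in $r^{-1}(v)$.

\subsection{The energy of a measure}

For a finite path $a=(a_1,\ldots,a_n)$, let $\chi_a$ be the indicator of the event that $a$ is maximal, and put
\[
p(a)=\E\chi_a=\prod_{i=1}^n\frac1{d(r(a_i))}.
\]
For $a,b\in X_n$, let $a\wedge b$ be their longest common initial segment, with $p(a\wedge b)=1$ if it is empty. Define
\[
K(a,b)=\begin{cases}1/p(a\wedge b)&\text{if $a$ and $b$ meet at no level greater than $|a\wedge b|$,}\\ 0&\text{otherwise.}\end{cases}
\]
By \eqref{tree} and independence, $\E(\chi_a\chi_b)=K(a,b)p(a)p(b)$.

\begin{definition}\label{energy}
The \emph{energy} of a finite Borel measure $\nu$ on $X_B$ is
\[
I(\nu)=\sup_n I_n(\nu),\qquad\text{where}\quad I_n(\nu)=\sum_{a,b\in X_n}K(a,b)\,\nu[a]\,\nu[b].
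\]
The \emph{capacity} $\capa(A)$ of a non-empty closed set $A\subset X_B$ is the supremum of $1/I(\nu)$ over all probability measures $\nu$ on $A$.
\end{definition}

These quantities depend only on the unordered diagram. Their link with random orderings is the sequence
\[
Z_n(\nu)=\sum_{a\in X_n}\frac{\nu[a]}{p(a)}\,\chi_a .
\]
Since $\E(\chi_{ae}/p(ae)\mid\mathcal F_n)=\chi_a/p(a)$ for each one-edge extension $ae$ of $a\in X_n$, this is a non-negative martingale. It has mean $\nu(X_B)$, and $\E Z_n(\nu)^2=I_n(\nu)$. Hence $I_n(\nu)$ is non-decreasing in $n$, and $I^{1/2}$ is countably subadditive by Minkowski's inequality. If $I(\nu)<\infty$, the martingale converges in $L^2$.

Let $\nu_a$ be the restriction of $\nu$ to $[a]$. The almost sure limits
\[
\widehat\nu[a]=\lim_n Z_n(\nu_a)
\]
are additive on cylinders, so they define a random measure $\widehat\nu$ on $X_B$. If $\widehat\nu[a]>0$, then $a$ has arbitrarily long maximal extensions. Thus $\widehat\nu$ is supported in $X_{\max}(\om)$.

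\subsection{The probability that a set contains a maximal path}

\begin{theorem}\label{cap}
Let $A\subset X_B$ be closed and non-empty, and let $h(A)$ be the probability that $A$ contains a maximal path. There is a measure $\lambda$ on $A$ with total mass $h(A)$ and $I(\lambda)\leq2h(A)$. Moreover,
\[
\capa(A)\leq h(A)\leq2\capa(A).
\]
\end{theorem}

\begin{proof}
Let $A_n=\{x|n:x\in A\}$, and let $H_n$ be the event that some path in $A_n$ is maximal. By compactness, $\mu(H_n)$ decreases to $h(A)$. If $\nu$ is a probability measure on $A$, then $Z_n(\nu)$ vanishes outside $H_n$, so the Cauchy--Schwarz inequality gives $1\leq\mu(H_n)I_n(\nu)$. This proves $\capa(A)\leq h(A)$.

Fix a linear order on each set $s^{-1}(v)$ of \emph{outgoing} edges. For $a,b\in X_n$, write $a\prec b$ if, at the first place where they differ, the edge of $a$ precedes that of $b$. This order has nothing to do with $\om$. On $H_n$, let $\tau$ be the $\prec$-first maximal path in $A_n$. For $a\in A_n$ put
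\[
w(a)=\mu(\tau=a\mid\chi_a=1)=\mu(\tau=a)/p(a).
\]
We claim that
\begin{equation}\label{key}
w(a)\,\E(\chi_a\chi_b)\leq\mu(\tau=a,\ \chi_b=1)\qquad\text{for all }a\preceq b\text{ in }A_n .
\end{equation}

This is clear if $a=b$ or $K(a,b)=0$. Otherwise let $l=|a\wedge b|$, so that $a$ and $b$ do not meet after level $l$. Let $\theta$ have the conditional law given $\chi_a=1$. Obtain $\theta'$ from $\theta$ by declaring $b_{l+1},\ldots,b_n$ to be the maximal edges at their ranges. Then $\theta'$ has the conditional law given $\chi_a=\chi_b=1$.

Suppose that $c\prec a$ is maximal for $\theta'$. If $c$ met $b$ at a level $i>l$, then \eqref{tree} would give $c|i=b|i$, and hence $a\prec c$. So $c$ passes through none of the modified vertices, and $c$ is already maximal for $\theta$. Therefore $\tau(\theta)=a$ implies $\tau(\theta')=a$. This means that $w(a)\leq\mu(\tau=a\mid\chi_a=\chi_b=1)$, which is \eqref{key}.

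Choose a measure $\lambda_n$ on $A$ with $\lambda_n[a]=\mu(\tau=a)$ for all $a\in A_n$. Its mass is $\mu(H_n)$, and \eqref{key} gives
\[
I_n(\lambda_n)\leq2\sum_{b\in A_n}w(b)\sum_{a\in A_n,\ a\preceq b}w(a)\E(\chi_a\chi_b)\leq2\sum_{b\in A_n}w(b)p(b)=2\mu(H_n).
\]
Thus $I_k(\lambda_n)\leq2\mu(H_n)$ for all $k\leq n$. Each $I_k$ is weakly continuous, so a weak limit point $\lambda$ of $(\lambda_n)$ has mass $h(A)$ and energy at most $2h(A)$. If $h(A)>0$, the probability measure $\lambda/h(A)$ shows that $\capa(A)\geq h(A)/2$.
\end{proof}

To count maximal paths we need to detect several of them at once, and a factor $2$ is too much to lose. The next result removes it.

\begin{proposition}\label{support}
There is a probability measure $\nu$ of finite energy such that, almost surely, the support of $\widehat\nu$ is all of $X_{\max}(\om)$.
\end{proposition}

\begin{proof}
Fix $n\geq1$ and a non-empty set $S\subset V_n$. Let $h_S$ be the probability that an infinite path of maximal edges starts at a vertex of $S$, and put $h_\emptyset=0$. Form a new diagram by replacing the part of $B$ above level $n$ with a single edge from $v_0$ to each vertex of $V_n$. Theorem \ref{cap}, applied to this diagram, gives a measure $\lambda_S$ on the infinite paths starting in $S$ whose martingale has a limit $Y_S$ with $\E Y_S=h_S$ and $\E Y_S^2\leq2h_S$. The variable $Y_S$ is independent of $\mathcal F_n$, and $\mu(Y_S>0)\geq h_S/2$ by Cauchy--Schwarz.

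Define a measure $\nu^S$ on $X_B$ by $\nu^S[ac]=p(a)\lambda_S[c]$, where $a\in X_n$ and $c$ is a finite path starting at $r(a)$. Exactly one path from $v_0$ to each vertex of $V_n$ is maximal. Hence, from level $n$ on, $Z_k(\nu^S)$ is the martingale of $\lambda_S$, and so $I(\nu^S)\leq2$. For a finite path $b$ from $v_0$ with $|b|\leq n$, let
\[
S_n(b)=\{v\in V_n:\wt\gamma(v)\text{ begins with }b\}.
\]
This set is $\mathcal F_n$-measurable, and in the same way $\widehat{\nu^S}[b]=Y_S$ on the event $S_n(b)=S$.

Let $\nu=\sum t_S\nu^S$, where the sum runs over all $n$ and $S$, and the $t_S$ are positive with sum $1$. Then $\nu\neq0$ and $I(\nu)\leq2$. Let $H_b$ be the event that $[b]$ contains a maximal path. For $n\geq|b|$,
\[
\mu\bigl(\widehat\nu[b]>0\mid\mathcal F_n\bigr)\geq\tfrac12h_{S_n(b)}=\tfrac12\mu(H_b\mid\mathcal F_n).
\]
By L\'evy's zero-one law, both conditional probabilities converge to indicator functions. So $\widehat\nu[b]>0$ almost surely on $H_b$. This holds for every $b$, and it remains to normalize $\nu$.
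\end{proof}

\section{The number of maximal paths}\label{counting}

\subsection{The energy criterion}

The first part of the next lemma uses a change of measure along a distinguished path, as in \cite{LPP}.

\begin{lemma}\label{two_ways}
Let $\nu^1,\ldots,\nu^k$ be probability measures of finite energy, and let $x^1,\ldots,x^k$ be independent paths with these laws. Let $D$ be the event that these paths are pairwise eventually disjoint.
\begin{enumerate}
\item If $D$ has positive probability, then $j(B)\geq k$.
\item If there are distinct $a_1,\ldots,a_k\in X_l$ such that $\prod_i\widehat{\nu^i}[a_i]>0$ with positive probability, then $D$ has positive probability.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $P$ be the law of $\theta$. For $x\in X_B$, obtain $\theta^x$ from $\theta$ by declaring every edge of $x$ to be the maximal edge at its range. For fixed $x$, the law of $\theta^x$ on the first $n$ levels has density $\chi_{x|n}/p(x|n)$ with respect to $P$. If $x$ has law $\nu^i$ and is independent of $\theta$, the density is therefore $Z_n(\nu^i)$. This martingale is bounded in $L^2$, so the law of $\theta^x$ is absolutely continuous with respect to $P$. The same then holds whenever the law of $\theta$ is merely absolutely continuous with respect to $P$.

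Take $\theta$ independent of $x^1,\ldots,x^k$. By induction, $\theta^*=(\cdots(\theta^{x^1})\cdots)^{x^k}$ has an absolutely continuous law, so it almost surely has $j(B)$ maximal paths. On $D$, all but finitely many edges of each $x^i$ are maximal for $\theta^*$. This gives $k$ distinct maximal paths.

(2) Let $n\geq l$, and let $b_i\in X_n$ extend $a_i$. By \eqref{tree}, $\prod_i\chi_{b_i}=0$ if two of the $b_i$ meet at one of the levels $l,\ldots,n$. If no two do, independence of the edges after level $l$ gives $\E\prod_i\chi_{b_i}\leq\prod_ip(b_i)/p(a_i)$. Hence
\[
\E\prod_iZ_n(\nu^i_{a_i})\leq\frac{\Pr(\text{no two of the $x^i$ meet at a level in }[l,n])}{\prod_ip(a_i)}.
\]
Fatou's lemma gives $0<\E\prod_i\widehat{\nu^i}[a_i]\leq\Pr(D)/\prod_ip(a_i)$.
\end{proof}

\begin{theorem}\label{count}
Let $B$ be any Bratteli diagram.
\begin{enumerate}
\item For $k\geq2$, we have $j(B)\geq k$ if and only if there is a probability measure $\nu$ of finite energy such that $k$ independent paths with law $\nu$ are pairwise eventually disjoint with positive probability.
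\item The set $X_{\max}(\om)$ is almost surely uncountable if there is a probability measure $\nu$ with
\begin{equation}\label{diffuse}
\lim_{l\to\infty}\sum_{a\in X_l}I(\nu_a)=0 .
\end{equation}
Otherwise it is almost surely finite or countable.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Sufficiency is Lemma \ref{two_ways}(1). Suppose that $j(B)\geq k$, and take $\nu$ from Proposition \ref{support}. Almost surely there are $k$ distinct cylinders of a common length, each of positive $\widehat\nu$-measure. There are countably many choices of such cylinders, so one choice works with positive probability. Apply Lemma \ref{two_ways}(2).

(2) Call a finite path $a$ \emph{rich} if $[a]\cap X_{\max}(\om)$ is uncountable. This event is analytic \cite[Theorem 29.19]{K}, hence measurable. By the zero-one law, $X_{\max}(\om)$ is uncountable with probability $0$ or $1$.

Suppose that \eqref{diffuse} holds. Then $I(\nu)<\infty$ by subadditivity, so $\E\widehat\nu(X_B)=1$. Also $\E\sum_{a\in X_l}\widehat\nu[a]^2\to0$, so $\widehat\nu$ almost surely has no atoms. Hence $X_{\max}(\om)$ is uncountable with positive probability.

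Conversely, suppose that $X_{\max}(\om)$ is almost surely uncountable. An uncountable closed set has infinitely many condensation points, so a rich path has at least three rich extensions of every sufficiently large length. We can therefore choose deterministic levels $0=n_0<n_1<\cdots$ so that, with probability at least $1/2$, for every $i$ each rich path of length $n_i$ has at least three rich extensions of length $n_{i+1}$. Now delete each vertex of $V_{n_1}\cup V_{n_2}\cup\cdots$ independently with probability $1/2$. Distinct maximal paths of the same length end at distinct vertices, and a branching process with $\mathrm{Bin}(3,1/2)$ offspring is supercritical. So with positive probability some infinite maximal path avoids all deleted vertices.

We encode the deletions in a larger diagram $B'$. Put $*_0=v_0$. For each $n\geq1$, add a vertex $*_n$ to level $n$, with one incoming edge from $*_{n-1}$. For $i\geq1$ and each old vertex $v\in V_{n_i}$, add $d(v)$ new edges from $*_{n_i-1}$ to $v$. In $B'$, the maximal edge at such a $v$ is new with probability $1/2$, and is otherwise uniform among the old edges. Thus the closed set $X_B\subset X_{B'}$ contains a maximal path of $B'$ with positive probability. By Theorem \ref{cap}, it carries a probability measure $\nu$ whose energy $I'$ in $B'$ is finite.

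Let $t(l)$ be the number of $i\geq1$ with $n_i\leq l$. On paths of $B$, the kernel of $B'$ is $2^{t(|a\wedge b|)}K(a,b)$. Hence $\sum_{a\in X_l}I_n(\nu_a)\leq2^{-t(l)}I'$ for all $n\geq l$. Letting $n\to\infty$ and then $l\to\infty$ gives \eqref{diffuse}.
\end{proof}

We can now characterize the diagrams on which a random ordering is perfect, without any reference to orderings.

\begin{theorem}\label{main}
Let $B$ be an aperiodic Bratteli diagram with at most countably many ends. The following statements are equivalent:
\begin{enumerate}
\item $\mu(\mathcal P_B)>0$;
\item $\mu(\mathcal P_B)=1$;
\item for every probability measure $\nu$ of finite energy that is carried by a single end, two independent paths with law $\nu$ almost surely meet infinitely often.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $Y$ be an end, and let $B_Y$ consist of the vertices and edges used by paths in $Y$. Since $Y$ is closed and tail invariant, $B_Y$ contains all edges of $B$ into each of its vertices, and its path space is $Y$. So a random ordering on $B$ restricts to a random ordering on $B_Y$, and a measure on $Y$ has the same energy in both diagrams. As there are at most countably many ends, Theorem \ref{dichotomy} shows that (1) and (2) are each equivalent to the statement that $j(B_Y)=1$ for all $Y$. By Theorem \ref{count}(1) with $k=2$, this is (3).
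\end{proof}

\subsection{Finitely many maximal paths}

When $j(B)$ is finite, a much smaller class of measures suffices.

\begin{definition}
A probability measure $\rho$ on $X_B$ is a \emph{Gibbs measure} if there are functions $q_n$ on $V_n$ such that $\rho[a]=p(a)q_n(r(a))$ for all $n$ and all $a\in X_n$. The Gibbs measures form a non-empty compact convex set. We write $g(B)\in\N\cup\{\infty\}$ for the number of its extreme points.
\end{definition}

Here $q_n$ is the law of $v_n(x)$, and the consistency condition is $q_n=q_{n+1}M_n$. So Gibbs measures correspond to the \emph{absolute probability sequences} of $(M_n)$, studied by Kolmogorov \cite{Ko} and Blackwell \cite{Bl}. In general they are not tail invariant. For a Gibbs measure, $Z_n(\rho)=\sum_vq_n(v)=1$. Hence $I(\rho)=1$, and $\widehat\rho$ is a probability measure.

Let $\pi_v$ be the law of $\wt\gamma(v)$, and let $\pi_v[a]$ be the probability that $\wt\gamma(v)$ begins with $a$. A measure is Gibbs exactly when, for every $n$, the conditional law of $x|n$ given $x_{n+1},x_{n+2},\ldots$ is $\pi_{v_n(x)}$. Conditioning on a tail event preserves this property, so an extreme Gibbs measure $\rho$ is trivial on tail events. By the reverse martingale theorem, it is then carried by
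\[
T_\rho=\{x\in X_B:\pi_{v_n(x)}[a]\to\rho[a]\text{ for all finite paths }a\}.
\]

Let $D_{l,n}$ be the set of pairs of paths that meet at none of the levels $l,\ldots,n$. For $u,u'\in V_n$ and $l\leq n$,
\begin{equation}\label{coalesce}
\mu\bigl(\wt\gamma(u)\text{ and }\wt\gamma(u')\text{ do not meet at level }l\bigr)=(\pi_u\times\pi_{u'})(D_{l,n}).
\end{equation}
Indeed, both sides equal the sum of $p(c)p(c')$ over all pairs of vertex-disjoint paths $c,c'$ from $V_l$ to $u,u'$.

\begin{theorem}\label{gibbs}
For every Bratteli diagram, $j(B)\geq g(B)$. If $j(B)$ is finite, then $j(B)=g(B)$.
\end{theorem}

\begin{proof}
If $\rho\neq\rho'$, then every path in $T_\rho$ is eventually disjoint from every path in $T_{\rho'}$. So Lemma \ref{two_ways}(1), applied to distinct extreme Gibbs measures, gives $j(B)\geq g(B)$.

Suppose that $g(B)<j(B)<\infty$. Consider the measure $\Lambda(A)=\E|A\cap X_{\max}(\om)|$. For $a\in X_n$, the number of maximal paths in $[a]$ is $\chi_a$ times the number of infinite paths of maximal edges starting at $r(a)$. These two factors are independent, so $\Lambda/j(B)$ is a Gibbs measure. By the Krein--Milman theorem it is a convex combination of the finitely many extreme ones. Thus, almost surely, every maximal path lies in $T_\rho$ for some extreme $\rho$. The number of maximal paths in each $T_\rho$ is almost surely constant, by the zero-one law. Since $j(B)>g(B)$, it is at least $2$ for some $\rho$, which we fix.

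Given $\om$, choose a pair $(x,y)$ of distinct maximal paths in $T_\rho$ uniformly at random. For each $n$, this amounts to choosing two of the infinite paths of maximal edges that start in $V_n$ and satisfy the tail condition defining $T_\rho$. Therefore $(v_n(x),v_n(y))$ is independent of $\mathcal F_n$. Since $x|n=\wt\gamma(v_n(x))$ and $y|n=\wt\gamma(v_n(y))$, equation \eqref{coalesce} gives, for $l\leq N\leq n$,
\[
\Pr\bigl(v_l(x)\neq v_l(y)\bigr)\leq\E\bigl[(\pi_{v_n(x)}\times\pi_{v_n(y)})(D_{l,N})\bigr].
\]
As $n\to\infty$, the right side tends to $(\rho\times\rho)(D_{l,N})$ by bounded convergence. Now let $N\to\infty$ and then $l\to\infty$. The left side tends to $1$, because $x$ and $y$ are distinct maximal paths. So two independent paths with law $\rho$ are almost surely eventually disjoint. The same then holds pairwise for any number of such paths, and Lemma \ref{two_ways}(1) gives $j(B)=\infty$. This is a contradiction.
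\end{proof}

\begin{corollary}\label{finite_rank}
Suppose that $\liminf|V_n|<\infty$. Let $\Delta_k$ be the intersection, over $n\geq k$, of the convex hulls of the rows of $M_n\cdots M_{k+1}M_k$. Then
\[
j(B)=g(B)=\lim_{k\to\infty}\dim\operatorname{span}\Delta_k .
\]
If $B$ is also aperiodic, then $\mu(\mathcal P_B)=1$ exactly when this number equals the number of ends of $B$.
\end{corollary}

\begin{proof}
By \eqref{tree}, $j(B)\leq\liminf|V_n|$, so $j(B)=g(B)$. By compactness, $\Delta_k$ is the set of all vectors $q_k$ that come from Gibbs measures. The extreme Gibbs measures are carried by disjoint sets, so they are linearly independent. Their vectors $q_k$ are therefore linearly independent for all large $k$. The last statement is Corollary \ref{finite_ends}.
\end{proof}

\subsection{Diagrams with positive incidence matrices}

\begin{theorem}\label{series}
Let $\varepsilon_n$ and $\eta_n$ be the smallest and the largest entry of $M_n$.
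\begin{enumerate}
\item If $\sum_n\varepsilon_n=\infty$, then $j(B)=1$.
\item If $\sum_n\eta_n<\infty$, then $X_{\max}(\om)$ is almost surely uncountable.
\end{enumerate}
\end{theorem}

\begin{proof}
Fix a Gibbs measure $\rho$, with vectors $q_n$.

(1) If $y$ has law $\rho$, then $v_{n+1}(y),v_n(y),\ldots$ is a Markov chain with transition matrices $M_n,M_{n-1},\ldots$. So, for any fixed $x\in X_B$, the probability that $(x,y)\in D_{l,n}$ is at most $\prod_{i=l}^n(1-\varepsilon_i)$. Thus $y$ almost surely meets $x$ infinitely often.

Suppose that $j(B)\geq2$, and take $\nu$ from Proposition \ref{support}. Almost surely there is an $l$ such that two cylinders of length $l$ have positive $\widehat\nu$-measure, while at least one has positive $\widehat\rho$-measure. Hence there are $a\neq b$ of equal length such that $\widehat\nu[a]\,\widehat\rho[b]>0$ with positive probability. By Lemma \ref{two_ways}(2), the eventually disjoint pairs have positive $\nu\times\rho$-measure. This contradicts the previous paragraph.

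(2) For $a\in X_l$ and $n\geq l$, the variable $Z_n(\rho_a)$ is the sum of $q_n(u)$ over those $u\in V_n$ for which $\wt\gamma(u)$ begins with $a$. By \eqref{tree} and \eqref{coalesce},
\[
\sum_{a\in X_l}I_n(\rho_a)=1-(\rho\times\rho)(D_{l,n})\leq\sum_{i=l}^n\sum_{w\in V_i}q_i(w)^2\leq\sum_{i\geq l}\eta_i ,
\]
since $q_i=q_{i+1}M_i$ has no entry larger than $\eta_i$. So $\rho$ satisfies \eqref{diffuse}.
\end{proof}

\begin{corollary}\label{bounded}
Let $B$ be aperiodic, and suppose that for some $R$ we have $0<f^{(n)}_{v,w}\leq Rf^{(n)}_{v,w'}$ for all $n,v,w,w'$. If $\sum_n1/|V_n|=\infty$, then almost every ordering is proper, and hence perfect. If $\sum_n1/|V_n|<\infty$, then almost every ordering has uncountably many maximal paths and is imperfect.
\end{corollary}

\begin{proof}
The diagram is simple, and $1/(R|V_n|)\leq\varepsilon_n\leq\eta_n\leq R/|V_n|$. Apply Theorem \ref{series} and Corollary \ref{finite_ends}.
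\end{proof}

\section{Examples}\label{examples}

In each example, $v_0$ is joined to every vertex of $V_1$ by one edge.

\begin{example}
Minimal components cannot replace ends in Corollary \ref{finite_ends}. Let
\[
F_n=\begin{pmatrix}2&0&0\\0&2&0\\n&n&2\end{pmatrix},\qquad n\geq1 .
\]
This diagram has one end and $q=2$ minimal components, each of which contains one maximal path. Any other maximal path would eventually stay at the third vertex, and this has probability $0$. So $j(B)=q=2$, and yet $\mu(\mathcal P_B)=0$. Thus the assertion in \cite[Theorem 5.5(2)]{BKY} that $j(B)=q$ implies $\mu(\mathcal P_B)=1$ does not hold as stated. Under the hypotheses of that theorem the diagram has one end, so the assertion is true exactly when $q=1$.
\end{example}

\begin{example}
In \cite{BKY} it is asked whether, in finite rank, $j(B)$ is invariant under telescoping, or is determined by the dimension group. (Telescoping of diagrams with unbounded levels is discussed in \cite[Section 3]{JQY}.) Both answers are negative, already for simple diagrams of rank $2$. Let
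\[
F_n=\begin{pmatrix}2^n&1\\1&2^{2n+1}\end{pmatrix},\qquad n\geq1 .
\]
The off-diagonal entries of the $M_n$ are summable. So almost surely all but finitely many maximal edges are vertical, and $j(B)=2$. On the other hand,
\[
F_{n+1}F_n=\begin{pmatrix}2^{2n+1}+1&2^{2n+1}+2^{n+1}\\2^{2n+3}+2^n&2^{4n+4}+1\end{pmatrix},
\]
and in each row the second entry is the larger one. Let $B'$ be the telescoping of $B$ to the odd levels. At each level of $B'$ after the first, independently and with probability at least $1/4$, both maximal edges start at the second vertex. Hence $j(B')=1$. We conclude that $\mu(\mathcal P_B)=0$ while $\mu(\mathcal P_{B'})=1$.
\end{example}

\begin{example}
In infinite rank, Gibbs measures do not suffice. Let $T_n$ be the $n$-th generation of the rooted $b$-ary tree, and let $V_n=T_n\cup\{*_n\}$. Each $t\in T_{n+1}$ receives one edge from its parent and one from $*_n$. The vertex $*_{n+1}$ receives one edge from each vertex of $T_n$, and $2^n|T_n|$ edges from $*_n$. This diagram is simple. Uniformly in $u\in V_n$, the path $\wt\gamma(u)$ passes through $*_{\lfloor n/2\rfloor}$ with probability tending to $1$. So for every $b$ we have $g(B)=1$, and the maximal paths to any two given vertices of $V_n$ are very likely to merge.

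Almost surely one maximal path eventually stays on the vertices $*_n$, and every other one eventually stays in the tree. The tree edges are maximal independently, with probability $1/2$. For $b=2$ this percolation is critical, so $j(B)=1$ and $\mu(\mathcal P_B)=1$. For $b=3$ it is supercritical, so $j(B)=\infty$ and $\mu(\mathcal P_B)=0$. The same construction works for any locally finite tree without leaves. A criterion for $\mu(\mathcal P_B)=1$ on simple diagrams must therefore decide whether percolation with parameter $1/2$ occurs on an arbitrary such tree, which is the problem solved by capacity in \cite{L}.
\end{example}

\begin{example}\label{many}
Theorem \ref{main} fails if there are uncountably many ends. Let $T_n$ be the $n$-th generation of the ternary tree, and let $V_n=T_n\times\{0,1\}$. If $t'$ is the parent of $t$, join each of $(t',0),(t',1)$ to each of $(t,0),(t,1)$ by one edge. The ends correspond to the rays of the tree. For each end $Y$, the diagram $B_Y$ has $2\times2$ incidence matrices with all entries $1$. So $j(B_Y)=1$, and condition (3) of Theorem \ref{main} holds.

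Call $t$ open if the maximal edges at $(t,0)$ and $(t,1)$ have different sources. From the second level on, these events are independent and have probability $1/2$. Almost surely some ray is open from some point on, and its end contains two maximal paths. By Theorem \ref{dichotomy}, $\mu(\mathcal P_B)=0$.
\end{example}

\end{document}
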